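\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[top=20mm, bottom=20mm, left=23mm, right=23mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\td}{td}

\title{\vspace{-0.7cm}Unavoidable induced subgraphs of graphs\\ with long paths or large treedepth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By a 1982 theorem of Galvin, Rival and Sands, every graph with a long path contains a long induced path, a large clique or a large induced biclique. Its quantitative side is well understood when a fixed $K_{s,s}$ is excluded. We prove a nearly optimal bound without any such assumption: every graph of treedepth $d$ contains $P_t$, $K_t$ or $K_{t,t}$ as an induced subgraph, where $t=(\log d)^{1-o(1)}$. In particular, an $n$-vertex path forces $t=(\log\log n)^{1-o(1)}$. In both statements the exponent $1$ is best possible. We also show that excluding a fixed ordered half-graph forces an induced path on $\Omega(\log\log n)$ vertices. This improves the known bound exponentially and fills the last gap in the classification of ordered patterns by Duron, Esperet and Raymond.
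\end{abstract}

\section{Introduction}

Galvin, Rival and Sands \cite{GRS} proved that a graph with a long path has a long induced path, unless it contains a large complete bipartite subgraph $K_{s,s}$. Together with Ramsey's theorem, this gives a statement about all graphs, which was found again by Atminas, Lozin and Razgon \cite{ALR}: \emph{a graph with a sufficiently long path contains the $t$-vertex path $P_t$, the clique $K_t$ or the biclique $K_{t,t}$ as an induced subgraph.} None of the three outcomes can be omitted. As a graph of treedepth $d$ has a path on $d$ vertices, the same three graphs are the unavoidable induced subgraphs of graphs of large treedepth. How large can $t$ be taken in these two Ramsey-type theorems?

The problem has mostly been studied for $K_{s,s}$-free graphs, that is, graphs with no $K_{s,s}$ subgraph, where $s$ is fixed. Improving on \cite{GRS} and on Duron, Esperet and Raymond \cite{DER}, Hunter, Milojevi\'c, Sudakov and Tomon \cite{HMST} showed that an $n$-vertex path in such a graph forces an induced path on $\Omega\big(\frac{\log\log n}{s\log\log\log n}\big)$ vertices. A construction of Cou\"etoux, Defrain and Raymond \cite{CDR} shows that this is close to the truth for every fixed $s\geq 3$. In the unrestricted problem, however, $s$ has to be exponential in $t$. The bound of \cite{HMST} then gives only $t=\Omega(\log\log\log n)$, and $t=\Omega(\log\log\log d)$ for treedepth. Our main result determines both functions up to lower order factors.

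\begin{theorem}\label{thm:main}
Every graph of treedepth at least $d$ contains $P_t$, $K_t$ or $K_{t,t}$ as an induced subgraph, where $t=\Omega\big(\frac{\log d}{(\log\log d)^3}\big)$. In particular, for graphs with a path on $n$ vertices one can take $t=\Omega\big(\frac{\log\log n}{(\log\log\log n)^3}\big)$.
\end{theorem}

\noindent
The second statement follows from the first, since a graph with an $n$-vertex path has treedepth at least $\log n$. (Logarithms are in base $2$, and all implied constants are absolute unless stated otherwise.) Thus the bound $(\log\log n)^{1-o(1)}$ of \cite{HMST} survives when the excluded clique and induced biclique are as large as the path we are looking for. In fact, they may be much larger. Let $N(k,t)$ be the maximum number of vertices of a path in a graph with none of $P_k$, $K_t$, $K_{t,t}$ as an induced subgraph.

\begin{theorem}\label{thm:off}
For all $k,t\geq 2$, we have $\log\log N(k,t)=O(k\log k\cdot\log^2 t)$. Conversely, if $k$ is sufficiently large, then $\log\log N(k,t)=\Omega(k\log t)$ for $t\geq k$, and $\log\log N(k,t)=\Omega(k\log k\cdot\log t)$ for $t\geq k^2$.
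\end{theorem}

\noindent
Taking $k=t$ in the lower bound, we see that Theorem~\ref{thm:main} would be false with the exponent $3$ replaced by any number less than $1$. We do not determine the correct power of this lower order factor.

The best that a more careful combination of known results seems to give for paths is $t=(\log\log n)^{1/2-o(1)}$. This comes from bounding the degeneracy by $t^{O(t)}$, as we do in Section~\ref{sec:td}, and applying a theorem of Ne\v{s}et\v{r}il and Ossona de Mendez \cite{NOdM}. The exponent $1/2$ is the limit of any argument that remembers only the degeneracy, or only the size of the largest $K_{s,s}$ subgraph. Indeed, both can be exponential in $t$, and the construction in Section~\ref{sec:constr} gives graphs of degeneracy $2^t$ with no induced $P_t$ and with $\log\log n=\Omega(t^2)$. We get past this barrier by finding a Ramsey graph on $m$ vertices whose initial segments can be continued in many independent ways. Such a configuration contains an induced path that is \emph{exponentially} longer than what one can expect inside the Ramsey graph itself.

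The same method applies to the form in which Galvin, Rival and Sands proved their theorem. Order the vertices of a path as they appear along it, and call a path on these vertices \emph{increasing} if it respects this order. An \emph{ordered half-graph of order $s$} consists of vertices $a_1<b_1<\dots<a_s<b_s$ such that $a_ib_j$ is an edge whenever $i\leq j$.

\begin{theorem}\label{thm:half}
There is a constant $C$ such that the following hold for all $k,s\geq 2$.
\begin{itemize}
\item[(i)] If $G$ has a path on $n\geq 2^{s^{Ck}}$ vertices, then the vertices of this path span an increasing induced $P_k$ or an ordered half-graph of order $s$.
\item[(ii)] If $G$ is $K_{s,s}$-free and has no induced $P_k$, then its treedepth is at most $s^{C(k+s)}$.
\end{itemize}
\end{theorem}

\noindent
For fixed $s$, part (i) gives an induced path on $\Omega(\log\log n)$ vertices. The best previous bound under this hypothesis was $\Omega((\log\log\log n)^{1/3})$, see \cite{DER}. Part (i) is tight up to the value of $C$ when $s\geq k^2$, as we show in Section~\ref{sec:constr}.

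Part (i) also completes a programme of Duron, Esperet and Raymond \cite{DER, DER2}. For an ordered graph $H$, they study the order $g_H(n)$ of the longest induced path forced by an $n$-vertex path whose chords do not contain $H$. They prove that $g_H$ is unbounded exactly when $H$ is a subgraph of an ordered half-graph, and that $g_H(n)$ is always $n^{\Theta(1)}$, $(\log n)^{\Theta(1)}$ or $O((\log\log n)^2)$. The vertices $a_1,b_2,a_3,b_4,\dots$ of a half-graph form a half-graph all of whose edges are chords. So (i) rules out triply logarithmic growth, and every $g_H(n)$ is $n^{\Theta(1)}$, $(\log n)^{\Theta(1)}$, $(\log\log n)^{\Theta(1)}$ or $O(1)$.

Finally, a different regime has also received attention, in which the excluded induced subgraphs are fixed and only the clique number grows. We refer to Hajebi \cite{H} and to Chudnovsky, Codsi, Krnc and Milani\v{c} \cite{CCKM} for results of this kind.

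\section{Long induced paths}\label{sec:paths}

Here we develop the main tools and then deduce the upper bound in Theorem~\ref{thm:off}, as well as Theorem~\ref{thm:half}(i). Throughout, $k\geq 2$ is an integer. Two disjoint vertex sets are \emph{anticomplete} if there are no edges between them. We write $T(D,h)$ for the rooted tree with layers $0,\dots,h$ in which every node outside the last layer has $D$ children.

Our first lemma is a variant of the breadth-first search argument of \cite{NOdM}.

\begin{lemma}\label{lem:blocks}
Let $p\geq 2$, and let $Q$ be a path in $G$ which is divided into at least $p^k$ consecutive nonempty blocks. If every vertex of $Q$ has earlier neighbours in at most $p$ blocks, then some $k$ vertices of $Q$, taken in their order along $Q$, form an induced path.
\end{lemma}
\begin{proof}
We show by induction on $j\geq 0$ that if a subpath $S$ of $Q$ meets at least $p^j$ blocks, then it contains such an induced path on $j+1$ vertices, ending at the last vertex $v$ of $S$. This is clear for $j=0$, so let $j\geq 1$.

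Cut $S-v$ after every neighbour of $v$. This gives subpaths $S_1,S_2,\dots$, where the last vertex $u_i$ of $S_i$ is the only neighbour of $v$ in $S_i$. Call $S_i$ \emph{leading} if none of $u_1,\dots,u_{i-1}$ lies in the block of $u_i$. There are at most $p$ leading subpaths. Every block $B$ that meets $S-v$ meets one of them, namely $S_i$ for the first $i$ such that $u_i$ lies in $B$ or after $B$. Hence some $S_i$ meets at least $\lceil (p^j-1)/p\rceil=p^{j-1}$ blocks. Apply the induction hypothesis to $S_i$ and append $v$.
\end{proof}

Long paths and large treedepth will both be used through the following structure. A \emph{$(D,h)$-nest} in $G$ consists of a set $V_x\subseteq V(G)$ and a vertex $r_x\in V_x$ for every node $x$ of $T(D,h)$, and a path $P_y$ for every node $y$ other than the root, such that
\begin{itemize}
\item the sets $V_y$, for the children $y$ of $x$, are pairwise disjoint subsets of $V_x\setminus\{r_x\}$;
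\item if $y$ is a child of $x$, then $P_y$ is a path in $G[V_x]$ from $r_x$ to $r_y$, which has fewer than $k$ vertices and meets $V_y$ only in $r_y$.
\end{itemize}
For a leaf $z$ with branch $x_0,\dots,x_h=z$, let $Q_z$ be the concatenation of the paths $P_{x_{\lambda+1}}-r_{x_{\lambda+1}}$ for $0\leq\lambda<h$. We call the $\lambda$-th of these the \emph{block $\lambda$} of $Q_z$. It is a nonempty subset of $V_{x_\lambda}\setminus V_{x_{\lambda+1}}$, so $Q_z$ is a path.

Suppose that $G$ has a path on $(D+1)^h$ vertices which spans no increasing induced $P_k$. Then $G$ has a $(D,h)$-nest, which we call an \emph{interval nest}. Namely, for $x$ in layer $i$, we let $V_x$ be an interval of $(D+1)^{h-i}$ vertices and $r_x$ its first vertex. The children of $x$ receive disjoint subintervals of $V_x\setminus\{r_x\}$, and $P_y$ is a shortest increasing path from $r_x$ to $r_y$. Such a path is induced, so it has fewer than $k$ vertices. In an interval nest, all the paths $Q_z$ are increasing.

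Let $R$ be a graph on $\{0,\dots,m\}$. An \emph{$(R,D)$-tree} in $G$ is an injective map $\varphi$ from the nodes of $T(D,m)$ to $V(G)$ with the following property: if $x$ in layer $i$ is an ancestor of $y$ in layer $j>i$, then $\varphi(x)\varphi(y)\in E(G)$ exactly when $ij\in E(R)$. Nothing is required of incomparable nodes. For $m\geq 2$, set
\[h=h(k,m)=(2m)^k\qquad\text{and}\qquad g=g(k,m)=(hk)^{m+1}2^{m^2}.\]
Note that $\log h=O(k\log m)$ and $\log\log g=O(\log k+\log m)$.

\begin{lemma}\label{lem:tree}
Let $m,D\geq 2$. Suppose that $G$ has a $(gD,h)$-nest, and that no $k$ vertices of a path $Q_z$, taken in their order along $Q_z$, form an induced path. Then $G$ has an $(R,D)$-tree $\varphi$, for some graph $R$ on $\{0,\dots,m\}$ in which $m$ is adjacent to all other vertices.

If the nest is an interval nest, then in addition every vertex $\varphi(x)$ precedes the images of the descendants of $x$, and the subtrees rooted at the children of $x$ are mapped into disjoint intervals.
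\end{lemma}
\begin{proof}
Let $z$ be a leaf. By Lemma~\ref{lem:blocks}, some vertex $u_m$ of $Q_z$ has earlier neighbours in at least $2m+1$ blocks. Choose such neighbours $u_0,\dots,u_{m-1}$ in the first, third, \dots, $(2m-1)$-th of these blocks. If $u_i$ lies in block $\lambda_i$, then $\lambda_{i+1}\geq\lambda_i+2$ for all $i<m$. Colour $z$ by recording the numbers $\lambda_i$, the position of each $u_i$ within its block, and the labelled graph $R$ induced on $u_0,\dots,u_m$. There are at most $g$ colours.

Going up from the leaves, give every node a colour shared by at least $D$ of its $gD$ children. The root then lies in a copy $T$ of $T(D,h)$ whose leaves all have the same colour. So $R$, the numbers $\lambda_i$ and the positions do not depend on the leaf of $T$. For a node $y$ of $T$ in layer $\lambda_i+1$, let $u(y)$ be the vertex of $P_y$ in the $i$-th recorded position. This is the vertex $u_i$ of every leaf of $T$ below $y$.

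Map the root of $T(D,m)$ to any node of $T$ in layer $\lambda_0+1$. If a node in layer $i<m$ is mapped to $y$, map its $D$ children to nodes of $T$ in layer $\lambda_{i+1}+1$, one below each child of $y$. Let $\varphi$ be this map followed by $u$. The adjacencies along every branch are then given by $R$. Moreover, $u(y)\notin V_y$, while all later vertices chosen below a child $y'$ of $y$ lie in $V_{y'}$, because $\lambda_{i+1}\geq\lambda_i+2$. Hence $\varphi$ is injective. In an interval nest, $u(y)$ precedes $V_y$ and the sets $V_{y'}$ are disjoint intervals, which gives the last assertion.
\end{proof}

An $(R,D)$-tree as in Lemma~\ref{lem:tree} contains $K_{m,D}$. To find an induced subgraph instead, we need two Ramsey-type facts. The first is the theorem of Erd\H{o}s and Hajnal \cite{EH}. We include their argument, since we need it for ordered graphs and with an explicit dependence on the excluded graph.

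\begin{lemma}\label{lem:EH}
Let $F$ be an ordered graph on $f$ vertices, let $t\geq 2$ and $J=\lceil 2\log t\rceil$. Every ordered graph on at least $2^{3fJ^2}$ vertices contains an order-preserving induced copy of $F$, or a clique or independent set of size $t$.
\end{lemma}
\begin{proof}
Put $\varepsilon=2^{-J}\leq 1/4$ and suppose that there is no copy of $F$. We first show that every set $W$ of at least $f$ vertices has disjoint subsets $A,B$ of size at least $\varepsilon^{2f}|W|$, such that either all vertices of $A$ have fewer than $\varepsilon|B|$ neighbours in $B$, or all of them have fewer than $\varepsilon|B|$ non-neighbours in $B$.

Take consecutive intervals $U_1,\dots,U_f$ of $W$, each of size at least $|W|/2f$, and try to embed the vertices of $F$ in order. At step $i$, we look for $v\in U_i$ such that for every $j>i$, at least $\varepsilon|U_j|$ vertices of $U_j$ have the adjacency to $v$ prescribed by $F$. We then replace $U_j$ by the set of those vertices. This must fail at some step $i$, and then a single $j>i$ is responsible for the failure of at least $|U_i|/f$ vertices. Let $A$ consist of these vertices and let $B=U_j$. Both sets have size at least $\varepsilon^f|W|/2f^2\geq\varepsilon^{2f}|W|$.

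It follows by induction on $j\leq J$ that every set $W$ of size at least $\varepsilon^{-3fj}$ contains an induced cograph on $2^j$ vertices. Indeed, for $j\geq 1$, take $A,B$ as above and a cograph $X$ on $2^{j-1}\leq 1/2\varepsilon$ vertices in $A$. At least $|B|/2\geq\varepsilon^{3f}|W|$ vertices of $B$ are anticomplete to $X$ in the first case, and complete to $X$ in the second. Take a second cograph on $2^{j-1}$ vertices among them. Finally, a cograph on $2^J\geq t^2$ vertices is perfect, so it has a clique or independent set of size $t$.
\end{proof}

The second fact is standard (compare \cite{LR}). Again, we need an explicit bound.

\begin{lemma}\label{lem:anti}
Let $M\geq 2$, and suppose that $G$ has no $K_t$ and no induced $K_{t,t}$. Among any $M^{4tM^2}$ pairwise disjoint nonempty vertex sets of size at most $M$, some two are anticomplete.
\end{lemma}
\begin{proof}
Suppose not, and list the $p$-th set as $v_{p,1},\dots,v_{p,M}$, with repetitions if necessary. Colour each pair $p<p'$ by some $(i,j)$ for which $v_{p,i}v_{p',j}$ is an edge, choosing $i=j$ whenever possible. There are $M^2$ colours, so by Ramsey's theorem there are $2t$ indices all of whose pairs have the same colour $(i,j)$. If $i=j$, we get a clique of size $2t$. If $i\neq j$, then the vertices $v_{p,i}$ for the first $t$ indices and the vertices $v_{p,j}$ for the last $t$ indices induce $K_{t,t}$.
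\end{proof}

The next lemma is the key step. It builds an induced path on $k$ vertices from a pattern with only $O(\log k)$ vertices, by using each layer of the tree in many different branches.

\begin{lemma}\label{lem:key}
Let $t\geq 2$, and put $a=\lceil\log k\rceil$, $M=2^a$, $D=M^{4tM^2}$ and $m=2^{3(2a+1)\lceil 2\log t\rceil^2}$. If $G$ has none of $P_k$, $K_t$, $K_{t,t}$ as an induced subgraph, then $G$ has no $(gD,h)$-nest, where $g=g(k,m)$ and $h=h(k,m)$.
\end{lemma}
\begin{proof}
Suppose that it has one, and take an $(R,D)$-tree from Lemma~\ref{lem:tree}. We identify its nodes with their images in $G$. Every branch induces a copy of $R$, so $R$ has no $K_t$. Also, $R-m$ has no independent set of size $t$. To see this, take a node $x$ in layer $m-1$. Its $D\geq 4^t$ children include $t$ pairwise non-adjacent vertices, and these are adjacent to $x$ and to all its ancestors. An independent set of size $t$ in $R-m$ would therefore give an induced $K_{t,t}$.

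Let $F$ be the ordered graph on $\{0,\dots,2a\}$ in which $a+1+i$ is joined to $i$ and to $a$, for each $0\leq i<a$, and there are no other edges. By Lemma~\ref{lem:EH}, $R-m$ contains an order-preserving induced copy of $F$. Keep only the corresponding layers: start from one node in the first of them, and below each child of a kept node, keep one node in the next of them (possibly the child itself). This gives an $(F,D)$-tree, in which we work from now on.

\begin{claim}\label{claim:double}
Let $0\leq i<j\leq a$, let $x_0,\dots,x_j$ be a path starting at the root, and let $y$ be a child of $x_j$. The subtree rooted at $y$ contains a path $Q(y,i)$ of $G$ on $2^{a-j+1}-1$ vertices, such that $x_i,Q(y,i),x_j$ is an induced path, and no $x_l$ with $l\leq j$ and $l\neq i,j$ has a neighbour in $Q(y,i)$.
\end{claim}
\begin{proof}
We use downward induction on $j$. Note that $x_0,\dots,x_j$ are pairwise non-adjacent. If $j=a$, any node of the subtree in layer $a+1+i$ will do.

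If $j<a$, then $y$ is not adjacent to any of $x_0,\dots,x_j$. Apply the induction hypothesis to $x_0,\dots,x_j,y$. For each child $y'$ of $y$, we get a path $Q(y',i)$ linking $x_i$ to $y$ and a path $Q(y',j)$ linking $x_j$ to $y$, both in the subtree rooted at $y'$. The $D$ sets $V(Q(y',i))\cup V(Q(y',j))$ are pairwise disjoint and have size at most $M$. By Lemma~\ref{lem:anti}, the sets of two children $y'$ and $y''$ are anticomplete. Let $Q(y,i)$ consist of $Q(y',i)$, then $y$, and then $Q(y'',j)$ in reverse. This path has $2(2^{a-j}-1)+1$ vertices and the required adjacencies.
\end{proof}

Applying the claim with $i=0$ and $j=1$, we get an induced path on $2^a+1>k$ vertices, a contradiction.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:off}.]
Take the parameters of Lemma~\ref{lem:key}. A path on $(gD+1)^h$ vertices would give an interval nest, so $N(k,t)<(gD+1)^h$. We have $\log m=O(\log k\cdot\log^2t)$ and $\log\log D=O(\log k+\log t)$. Therefore
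\begin{equation}\label{eq:size}
\log h+\log\log(gD+1)=O(k\log k\cdot\log^2t),
\end{equation}
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}(i).]
Let $m=s$ and $D=2$. Then $h\log(2g+1)=s^{O(k)}$, so $n\geq(2g+1)^h$ if $C$ is large. If there is no increasing induced $P_k$, we can apply Lemma~\ref{lem:tree} to an interval nest and get an $(R,2)$-tree $\varphi$. Call the two children of a node left and right, according to the order of their intervals. Let $x_1,\dots,x_s$ be the path that starts at the root and always moves to the right child. Put $a_i=\varphi(x_i)$, and let $b_i$ be the image of a leaf in the left subtree of $x_i$. Then $a_1<b_1<\dots<a_s<b_s$, and $b_j$ is adjacent to $a_1,\dots,a_j$.
\end{proof}

\section{Large treedepth}\label{sec:td}

Recall that the treedepth $\td(G)$ is $0$ if $G$ has no vertices, is the maximum over the components if $G$ is disconnected, and is $1+\min_v\td(G-v)$ otherwise. It is monotone under taking subgraphs, and $\td(G)\leq\td(G-X)+|X|$ for every vertex set $X$. A graph is \emph{$\delta$-degenerate} if each of its nonempty subgraphs has a vertex of degree at most $\delta$.

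To find a nest in a graph of large treedepth, we need many disjoint subgraphs of almost the same treedepth. They come from the following lemma. The first half of its proof is an argument of Alon, Seymour and Thomas \cite{AST}.

\begin{lemma}\label{lem:hit}
Let $\delta\geq 1$ be an integer, and let $G$ be a $\delta$-degenerate graph with no induced $P_k$. If $\mathcal B$ is a family of nonempty, pairwise intersecting, connected vertex sets, then some set of at most $4\delta^2k^7$ vertices meets every member of $\mathcal B$.
\end{lemma}
\begin{proof}
Suppose not. Let $p=\delta k^3+3$, so that $p^2k\leq 4\delta^2k^7$. If $|X|\leq p^2k$, then some member of $\mathcal B$ avoids $X$, and all such members lie in a single component $C(X)$ of $G-X$.

Consider collections $X_1,\dots,X_j$ of at most $p$ disjoint connected sets, each of size at most $pk$, with an edge between any two of them. The empty collection is allowed. Choose one for which $C=C(X_1\cup\dots\cup X_j)$ is as small as possible, and subject to this, $j$ is minimal. Every $X_i$ has a neighbour in $C$, as otherwise it could be dropped without changing $C$. If $j<p$, take a vertex of $C$ and join it to a neighbour of each $X_i$ by a shortest path in $C$. These paths are induced, so together with the chosen vertex they form a connected set $X_{j+1}$ of size at most $pk$. Adding $X_{j+1}$ makes $C$ smaller, which is impossible. Hence $j=p$.

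Fix an edge between each two of the sets. For distinct $i',i,i''$, fix an induced path $P(i',i,i'')$ in $X_i$ joining the ends of the fixed edges to $X_{i'}$ and to $X_{i''}$. Choose distinct indices $i_0,\dots,i_{k+1}$ uniformly at random, and put $S_l=P(i_{l-1},i_l,i_{l+1})$ for $1\leq l\leq k$.

Orient $G$ so that all outdegrees are at most $\delta$, and let $|l-l'|\geq 2$. Given $i_{l-1},i_l,i_{l+1}$, the out-neighbours of $S_l$ meet at most $\delta k$ of the sets $X_i$, while $i_{l'}$ is uniform among $p-3$ indices. So there is an edge directed from $S_l$ to $S_{l'}$ with probability at most $1/k^2$. There are fewer than $k^2$ such ordered pairs $(l,l')$. Thus, for some choice of the indices, $S_l$ and $S_{l'}$ are joined by an edge exactly when $|l-l'|=1$. A shortest path from $S_1$ to $S_k$ within their union $S_1\cup\dots\cup S_k$ is then induced and has at least $k$ vertices, a contradiction.
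\end{proof}

\begin{lemma}\label{lem:nest}
Let $G$ be a $\delta$-degenerate graph with no induced $P_k$, and let $w=4\delta^2k^7$. If $\td(G)>h(1+w\lceil\log D\rceil)$, then $G$ has a $(D,h)$-nest.
\end{lemma}
\begin{proof}
Let $\tau\geq 1$, and let $H$ be an induced subgraph with $\td(H)\geq\tau+w$. Then $H$ has two disjoint connected induced subgraphs of treedepth at least $\tau$. Otherwise, by Lemma~\ref{lem:hit}, a set of at most $w$ vertices meets all such subgraphs, and so $\td(H)\leq w+\tau-1$. By iterating, we see that if $\td(H)\geq\tau+w\lceil\log D\rceil$, then $H$ has $D$ disjoint such subgraphs.

We build the nest from the root down, so that for $x$ in layer $i$ the graph $G[V_x]$ is connected and has treedepth greater than $(h-i)(1+w\lceil\log D\rceil)$. For the root, take a component of $G$ of maximum treedepth and any vertex in it. Given $V_x$ and $r_x$, apply the previous paragraph to $G[V_x]-r_x$ to get the sets $V_y$ for the children $y$ of $x$. Let $P_y$ be a shortest path in $G[V_x]$ from $r_x$ to $V_y$, and let $r_y$ be its last vertex. This path is induced, so it has fewer than $k$ vertices.
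\end{proof}

It remains to bound the degeneracy, for which we quote two results. Gy\'arf\'as \cite{G} proved that a graph with clique number $\omega$ and no induced $P_k$ has chromatic number at most $(k-1)^{\omega-1}$. By \cite[Lemma 2.2]{HMST}, a $K_{s,s}$-free graph of minimum degree at least $\delta$ has an induced path on at least $\delta^{1/(2s)}/(2s)$ vertices. Consequently,
\begin{equation}\label{eq:deg}
\text{a $K_{s,s}$-free graph with no induced $P_k$ has minimum degree less than $(2sk)^{2s}$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}.]
Let $t\geq 2$, and suppose that $G$ has none of $P_t$, $K_t$, $K_{t,t}$ as an induced subgraph. It suffices to show that $\log\td(G)=O(t\log^3t)$.

Let $H$ be an induced subgraph of $G$, of minimum degree $\delta$. Colour $H$ properly with $t^t$ colours. By averaging, some two colour classes span a graph with at least $\delta/(2t^t)$ times as many edges as vertices, which has an induced subgraph of minimum degree at least $\delta/(2t^t)$. This subgraph is bipartite and has no induced $K_{t,t}$, so it is $K_{t,t}$-free. By \eqref{eq:deg}, we get $\delta<2t^t(2t^2)^{2t}\leq(2t)^{5t}$. Hence $G$ is $(2t)^{5t}$-degenerate.

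Now apply Lemmas~\ref{lem:key} and~\ref{lem:nest} with $k=t$. They give $\td(G)\leq h(1+w\lceil\log(gD)\rceil)$, where $\log w=O(t\log t)$. By \eqref{eq:size}, the logarithm of this bound is $O(t\log^3t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}(ii).]
Let $m=D=s$. An $(R,s)$-tree as in Lemma~\ref{lem:tree} contains $K_{s,s}$, formed by the $s$ children of a node in layer $s-1$ and their $s$ common ancestors. So $G$ has no $(gs,h)$-nest. By \eqref{eq:deg}, $G$ is $(2sk)^{2s}$-degenerate, and Lemma~\ref{lem:nest} gives
\[\log\td(G)=O\big(k\log s+s\log(sk)\big)=O\big((k+s)\log s\big).\]
In the last step we used that $s/\log s=O(k/\log k)$ when $s\leq k$.
\end{proof}

\section{The construction}\label{sec:constr}

Our examples are binary trees with additional edges between ancestors and descendants, in the spirit of Esperet, Lemoine and Maffray \cite{ELM} and of Defrain and Raymond \cite{DR}. The additional feature is that each scale carries a copy of a Ramsey graph.

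\begin{lemma}\label{lem:constr}
Let $\ell\geq 1$, and let $\Gamma$ be a graph on $q\geq 1$ vertices, with independence number at most $a$ and clique number at most $b$. There is a $(3q\ell+2)$-degenerate graph which has a path on at least $2^{q^\ell}$ vertices, clique number at most $3b+3$, no induced $K_{t,t}$ with $t>a\ell+1$, and no induced path on more than $4\ell+1+2\cdot4^a$ vertices.
\end{lemma}
\begin{proof}
We define ordered graphs $R_0,\dots,R_\ell$, whose vertices are called gates and hubs. The graph $R_0$ is a single gate. The graph $R_j$ consists of the sequence
\[\text{a new gate},\ h_1,\ R_{j-1},\ h_2,\ R_{j-1},\ \dots,\ h_q,\ R_{j-1},\]
with $q$ disjoint copies of $R_{j-1}$ and new hubs $h_1,\dots,h_q$, which we call \emph{$j$-hubs}. The $j$-hubs induce a copy of $\Gamma$. Each of them is also joined to the gate immediately before it and to all gates after it. Observe that $R_j$ starts and ends with a gate, that consecutive vertices are adjacent, and that $|R_\ell|>q^\ell$. No two gates are adjacent, and adjacent hubs belong to the same copy of $\Gamma$.

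Let $T_j$ be the complete binary tree whose layers are indexed by the vertices of $R_j$, in order, and join an ancestor to a descendant whenever their layers are adjacent in $R_j$. Then $T_j$ contains the edges of the tree. Nodes inherit the names gate and hub from their layers.

The clique number of $T_\ell$ is at most $b+1$. The ancestors adjacent to a gate lie in at most $\ell$ copies of $\Gamma$, and those adjacent to a hub are its parent and a proper subset of one copy of $\Gamma$. So the ancestors adjacent to any node form a set of size at most $q\ell$ and independence number at most $a\ell+1$. By considering a deepest vertex, we see that $T_\ell$ is $q\ell$-degenerate and has no induced $K_{t,t}$ with $t>a\ell+1$.

Next, we bound the induced paths. Every path in $T_j$ has a \emph{top} vertex, which is an ancestor of all the others. An induced path consisting of hubs has at most $2a$ vertices on any branch, since these induce a bipartite subgraph of $\Gamma$. By repeatedly splitting such a path at its top vertex, we see that it has fewer than $L=4^a$ vertices.

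\begin{claim}
Let $P$ be an induced path in $T_j$, and suppose that $f$ of its two ends are not leaves of the tree (a single vertex counts as both ends). Then $P$ has at most $4j+1+fL$ vertices.
\end{claim}
\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. First consider an induced path that starts at a $j$-hub $x$ and stays below $x$. As $x$ is adjacent to all gates below it, only the second vertex of the path can be a gate. So the path has at most $L$ vertices besides $x$, and just one if it ends at a leaf. If the top vertex of $P$ is a $j$-hub, it follows that $|P|\leq 3+fL$.

Otherwise, the top vertex lies in a component $K$ of the graph obtained by deleting all $j$-hubs. This component is the root or a copy of $T_{j-1}$. Every vertex of $P$ lies in $K$, or in the subtree rooted at a $j$-hub $x$ whose parent is a leaf of $K$. Within this region, the only edge leaving that subtree joins $x$ to its parent. So $P$ consists of a path in $K$, possibly extended at one or both ends from a leaf of $K$ into such a subtree. An extension has two vertices if it ends at a leaf of $T_j$, and at most $L+1$ otherwise. The claim follows by induction.
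\end{proof}

Finally, replace every vertex of $T_\ell$ by a triangle, and every edge by a complete bipartite graph. The result is $(3q\ell+2)$-degenerate and has clique number at most $3b+3$. An induced path on at least three vertices, or an induced $K_{t,t}$ with $t\geq 2$, uses at most one vertex of each triangle, so the other two bounds are preserved. A depth-first tour of the binary tree visits each node at least once and at most three times. It therefore lifts to a path on at least $2^{|R_\ell|}-1\geq 2^{q^\ell}$ vertices.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:off}.]
Let $\ell=\lfloor k/8\rfloor$ and $b=\lfloor t/3\rfloor-2$. Suppose that $\Gamma$ is as in Lemma~\ref{lem:constr}, with $4^a\leq\ell$ and $a\ell+1<t$. Then the graph given by the lemma has none of $P_k$, $K_t$, $K_{t,t}$ as an induced subgraph, so $\log\log N(k,t)\geq\ell\log q$. For $t\geq k$, take $\Gamma=K_b$ and $a=1$, which gives the first bound.

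For $t\geq k^2$, take $a=\lfloor\frac12\log\ell\rfloor$ and $q=\lfloor b^{a/4}\rfloor$. Let $\Gamma$ be a random graph on $q$ vertices, in which pairs are non-adjacent independently with probability $\rho=q^{-2/a}\geq b^{-1/2}$. The expected number of independent sets of size $a+1$ is at most $1/(a+1)!\leq 1/2$. The expected number of cliques of size $b+1$ is at most $(qe^{-\rho b/2})^{b+1}=o(1)$, because $\log q\leq\log^2b$. So a suitable $\Gamma$ exists, and $\ell\log q=\Omega(k\log k\cdot\log t)$.
\end{proof}

The same lemma gives the tightness of Theorem~\ref{thm:half}(i). Let $k$ be large and $s\geq k^2$, and take $\ell=\lfloor k/8\rfloor$ and $\Gamma=K_q$ with $q=\lfloor s/k\rfloor$. The resulting graph has no induced $P_k$, and its degeneracy is less than $\lfloor s/2\rfloor$. Hence it contains no $K_{\lfloor s/2\rfloor,\lfloor s/2\rfloor}$, and so no half-graph of order $s$. On the other hand, it has a path on $2^{s^{\Omega(k)}}$ vertices.

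\end{document}
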